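\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Convn}{\mathrm{Conv}_n}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\title[A short proof for smooth lattice coverings]{A short proof of the smooth lattice covering theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\KK\subset\R^n$ be a convex body and let $L$ be a Haar--Siegel random lattice. Ordentlich, Regev and Weiss proved that if $\vol(\KK)$ is a large enough multiple of $n^3$, then with high probability all translates of $\KK$ contain nearly the same number of points of $L$. Lund lowered $n^3$ to $n^2$. We give a short self-contained proof with the quadratic bound. The earlier proofs reach a two-sided estimate for subsets of $\F_p^n$ through Furstenberg sets. We get both sides from one interpolation argument, by letting the multiplicity gap of Kumar and Mon take either sign.
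\end{abstract}

\maketitle

\section{Introduction}

Write $\Convn$ for the family of convex sets $\KK\subset\R^n$ that are bounded and have an interior point. Given such a set and a lattice $L\subset\R^n$, consider the counting function
\[
N(L,\KK,x)=|L\cap(\KK+x)|,\qquad x\in\R^n.
\]
It is $L$-periodic, and its mean over $\R^n/L$ is $\vol(\KK)/\covol(L)$. Ordentlich, Regev and Weiss \cite{ORW23} studied how large $\KK$ must be for this function to stay close to its mean at every point. They measure the deviation as follows.

\begin{dfn}
The \emph{covering smoothness} of the pair $\KK,L$ is
\[
\eta(\KK,L)=\sup_{x\in\R^n}\left|\frac{\covol(L)}{\vol(\KK)}\,N(L,\KK,x)-1\right|.
\]
\end{dfn}

The lattices of covolume one in $\R^n$ carry a unique $\SL_n(\R)$-invariant probability measure, the Haar--Siegel measure $\mu_n$. We prove the following.

\begin{thm}\label{thm:main}
Let $n\ge15$ and $\eps,\delta\in(0,1)$. If $\KK\in\Convn$ satisfies $\vol(\KK)\ge2^{24}(\eps\delta)^{-4}n^2$, then for $L\sim\mu_n$,
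\[
\Pr\big(\eta(\KK,L)\ge\eps\big)<\delta.
\]
\end{thm}

The main theorem of \cite{ORW23}, Theorem 1.2 there, has the same conclusion under the stronger assumptions $n>25$ and $\vol(\KK)\ge2^{66}(\eps\delta)^{-6.5}n^3$. Its asymptotic form also follows. Indeed, fix $\eps\in(0,1)$ and $\sigma>0$, and take $\delta=64\eps^{-1}n^{-\sigma/4}$ for large $n$. Then the probability above tends to $0$ as $n\to\infty$, uniformly over all $\KK$ of volume at least $n^{2+\sigma}$.

The order $n^2$ was first reached by Lund \cite{Lund}, who assumes $\vol(\KK)\ge2^{52}\eps^{-4}\delta^{-1}n^2$ and $n\ge n_0(\eps,\delta)$. His dependence on $\delta$ is better than ours, while our range of dimensions does not depend on $\eps$ and $\delta$. Our aim, however, is a simpler proof. The only results we quote are Siegel's mean value formula and Bertrand's postulate.

\subsection{The earlier proofs}
Both \cite{ORW23} and \cite{Lund} reduce the problem to showing that the cosets of a random subspace $S\subset\F_p^n$ cut a fixed set $A$ into nearly equal parts. In \cite{ORW23} this is quoted from Dhar and Dvir \cite{DD}. Call an affine subspace \emph{unbalanced} if it contains noticeably more or less than its share of $A$. The argument of \cite{DD} has four steps:
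\begin{enumerate}
\item[(i)] a variance estimate shows that few affine subspaces of dimension $\dim S-2$ are unbalanced;
\item[(ii)] another variance estimate shows that an unbalanced coset of $S$ contains many of them;
\item[(iii)] if many $S$ have an unbalanced coset, averaging over nested pairs of subspaces produces a small Furstenberg set, that is, a set with a large intersection with some plane in each of many directions;
\item[(iv)] the polynomial method shows that Furstenberg sets are large.
\end{enumerate}
Lund keeps this scheme, sharpens (iii), and uses for (iv) a bound of Kumar and Mon \cite{KM}. Their bound comes from polynomials that vanish on all of $\F_p^n$, and to a slightly higher order on a given set. This \emph{multiplicity gap} limits how many points of the set a coset can contain.

Our observation is that the gap can be reversed. A polynomial that vanishes to a slightly \emph{lower} order on $A$ limits how \emph{few} points of $A$ a coset can contain. For a relative gap that is a small multiple of $1/n$, both limits are close to the mean. So a single computation, valid for either sign, gives the two-sided estimate. Steps (i)--(iii) disappear, and of (iv) only the basic interpolation argument remains.

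\subsection{Attribution}
As far as we know, the use of the reversed gap to prove the two-sided estimate (Theorem \ref{thm:cosets}) is new. The other ingredients are not, and we reprove them so that the whole argument is in one place. Lemma \ref{lem:SZ} is due to Dvir, Kopparty, Saraf and Sudan \cite{DKSS}. Proposition \ref{prop:max} is the polynomial argument of \cite{KM}, which builds on \cite{KLSS}, run with a general weight. General weights were used in this way by Yuan and Zhu \cite{YZ} for list decoding; see also Dhar \cite{Dhar} for lines. The passage from $\F_p^n$ to $\R^n$ is a shortened form of the one in \cite{ORW22,ORW23}.

\section{Techniques and Notation}

For a lattice $L_0$ and $D\in\Convn$, we call $(L_0,D)$ a \emph{packing} if the sets $D+y$, $y\in L_0$, are pairwise disjoint, and a \emph{covering} if their union is $\R^n$. Convexity will be used through the identity $aD+bD=(a+b)D$ for $a,b>0$.

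Throughout, $p$ is an odd prime, $1\le r\le n$, $q=p^r$, and $S$ is a uniformly random $r$-dimensional subspace of $\F_p^n$. Let $L_0$ be a lattice of covolume $q$. Choosing a basis gives a surjective homomorphism
\[
\pi:\tfrac1pL_0\to\F_p^n
\]
with kernel $L_0$, and we put $L_0(S)=\pi^{-1}(S)$. This lattice is uniformly distributed among the lattices of covolume one lying between $L_0$ and $\frac1pL_0$.

Write $\mu_{n,q}$ for the measure $\mu_n$ rescaled to lattices of covolume $q$. The choice of a uniform intermediate lattice commutes with the action of $\SL_n(\R)$. Hence, by the uniqueness of $\mu_n$, for independent $L_0$ and $S$,
\begin{equation}\label{eq:invariance}
L_0\sim\mu_{n,q}\quad\Longrightarrow\quad L_0(S)\sim\mu_n .
\end{equation}

The finite field estimate we need is the following. Positive values of $s$ control the fullest coset, and negative values control the emptiest.

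\begin{thm}\label{thm:cosets}
Let $A\subset\F_p^n$, and let $\lambda=p^{r-n}|A|$ be the mean number of points of $A$ in a coset of $S$. For every $s\in[-1,1]$,
\[
\E_S\max_{x\in\F_p^n}\ s\big(|A\cap(x+S)|-\lambda\big)\le s^2\lambda+2p(n+1).
\]
\end{thm}

Thus the cosets are typically all balanced once $\lambda$ is large compared with $pn$. We will apply this with $A$ the image under $\pi$ of the points of $\frac1pL_0$ in a slightly enlarged or shrunken copy of $\KK$, so that $\lambda$ plays the role of $\vol(\KK)$. To keep the volume nearly unchanged, the dilation factors must be $1\pm O(1/n)$, and the grid $\frac1pL_0$ is fine enough for this when $p$ is a large multiple of $n$. This accounts for the order $n^2$.

\section{Proofs of the Main Results}

\subsection{Multiplicities and cosets}\label{sec:cosets}
Let $P$ be a nonzero polynomial in $k$ variables over a field $F$. Its \emph{multiplicity} $\mult(P,y)$ at $y\in F^k$ is the least degree of a monomial occurring in $P(y+X)$. It is unaffected by invertible linear changes of coordinates.

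Split the variables into two groups, $X=(t,z)$. If the coefficient $C(t)$ of a monomial $z^\alpha$ in $P(t,b+z)$ is nonzero, then for every $a$,
\begin{equation}\label{eq:slice}
\mult(P,(a,b))\le\mult(C,a)+|\alpha|,
\end{equation}
where $|\alpha|$ is the degree of $z^\alpha$. This holds because a lowest monomial of $C(a+t)$, multiplied by $z^\alpha$, occurs in $P(a+t,b+z)$.

\begin{lem}[\cite{DKSS}]\label{lem:SZ}
If $F$ is finite, the average of $\mult(P,y)$ over $y\in F^k$ is at most $\deg P/|F|$.
\end{lem}

\begin{proof}
For $k=1$ this is the usual bound on the number of roots. For $k>1$, let $t$ be the first variable and let $t^eR(z)$ be the leading term of $P$ as a polynomial in $t$. Given $b\in F^{k-1}$, take $z^\alpha$ to be a lowest monomial of $R(b+z)$. Then $C$ has degree exactly $e$. By \eqref{eq:slice}, the average of $\mult(P,(a,b))$ over $a\in F$ is at most $e/|F|+\mult(R,b)$. Average over $b$, and use induction and $e+\deg R\le\deg P$.
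\end{proof}

For $w:\F_p^n\to[0,\infty)$ put $\|w\|_n=\big(p^{-n}\sum_yw(y)^n\big)^{1/n}$.

\begin{prop}\label{prop:max}
For every $w:\F_p^n\to[0,\infty)$,
\[
\E_S\max_{x\in\F_p^n}\sum_{y\in x+S}w(y)\le(q+2p)\|w\|_n.
\]
\end{prop}

\begin{proof}
Let $m>0$ and $d=p\,\|mw+n\|_n$. The polynomials over $\F_p$ in $n$ variables of degree at most $d$ form a space of dimension $\binom{\lfloor d\rfloor+n}{n}>d^n/n!$. The requirement
\begin{equation}\label{eq:interpolation}
\mult(P,y)\ge mw(y)\qquad\text{for all }y\in\F_p^n
\end{equation}
amounts to homogeneous linear conditions on $P$, whose number is
\[
\sum_y\binom{\lceil mw(y)\rceil+n-1}{n}\le\sum_y\frac{(mw(y)+n)^n}{n!}=\frac{d^n}{n!}.
\]
So some $P\ne0$ of degree at most $d$ satisfies \eqref{eq:interpolation}. Let $Q$ be its homogeneous part of top degree.

Fix a basis $\theta=(\theta_1,\dots,\theta_r)$ of $\F_q$ over $\F_p$. Each $v\in\F_q^n$ is uniquely of the form $\sum_i\theta_iv_i$ with $v_i\in\F_p^n$. We claim that if $v_1,\dots,v_r$ is a basis of $S$, then for every $x\in\F_p^n$,
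\begin{equation}\label{eq:coset}
\frac1q\sum_{y\in x+S}\mult(P,y)\le\frac dp+\mult(Q,v).
\end{equation}
Choose $\F_p$-linear coordinates $(t,z)$, with $t=(t_1,\dots,t_r)$, in which the $v_i$ are the first $r$ unit vectors. Then $v=(\theta,0)$, and $x+S=\{(a,b):a\in\F_p^r\}$ for some $b$. By the definition of multiplicity, some $z^\alpha$ with $|\alpha|\le\mult(Q,v)$ has a nonzero coefficient in $Q(\theta+t,z)$, and hence in $Q(t,z)$. Since $Q(t,z)$ is also the top homogeneous part of $P(t,b+z)$, the coefficient $C(t)$ of $z^\alpha$ in $P(t,b+z)$ is nonzero. Averaging \eqref{eq:slice} over $a$ and applying Lemma \ref{lem:SZ} to $C$ gives \eqref{eq:coset}.

Now let $v$ be uniform among the points of $\F_q^n$ for which $v_1,\dots,v_r$ are linearly independent, so that their span $S$ is uniform. The proportion of such points in $\F_q^n$ is at least $1-\sum_{i=0}^{r-1}p^{i-n}\ge\frac12$. Lemma \ref{lem:SZ}, over $\F_q$, therefore gives $\E\mult(Q,v)\le2d/q$. By \eqref{eq:interpolation} and \eqref{eq:coset},
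\[
m\,\E_S\max_x\sum_{y\in x+S}w(y)\le\frac{dq}p+2d=(q+2p)\,\|mw+n\|_n.
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cosets}]
Take $w=n+s\mathbf 1_A$, which is nonnegative for either sign of $s$. The set $A$ has density $\lambda/q$, and $(1+s/n)^n\le e^s\le1+s+s^2$. Since $(1+u)^{1/n}\le1+u/n$ for $u\ge-1$, we get
\[
\|w\|_n\le n\Big(1+\frac\lambda q(s+s^2)\Big)^{1/n}\le n+\frac\lambda q(s+s^2).
\]
Also $\|w\|_n\le n+1$. Proposition \ref{prop:max} now gives
\[
qn+\E_S\max_x\ s\,|A\cap(x+S)|\le qn+(s+s^2)\lambda+2p(n+1).
\]
Subtract $qn+s\lambda$ from both sides.
\end{proof}

\subsection{From cosets to smooth covering}\label{sec:smooth}
As in \cite{ORW23}, we trap each translate of $\KK$ between grid translates of two nearby dilates. We position these dilates by averaging, so no estimate for the number of grid points in a convex body is needed.

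\begin{prop}\label{prop:smooth}
Let $\KK\in\Convn$ have volume $V$, and let $0<s\le\frac12$. Let $L_0$ be a lattice of covolume $q$ such that $(L_0,2\KK)$ is a packing and $(L_0,\frac{sp}n\KK)$ is a covering. Then
\[
\E_S\,\eta(\KK,L_0(S))\le5s+\frac{4p(n+1)}{sV}.
\]
\end{prop}

\begin{proof}
Put $L=L_0(S)$, $M=\frac1pL_0$ and $\rho=s/n$. Then $\covol(M)=p^{r-n}$ and $M+\rho\KK=\R^n$. The mean of $N(M,(1\pm\rho)\KK,z)$ over $z$ is $p^{n-r}(1\pm\rho)^nV$. We can therefore fix translates $\KK_\pm=(1\pm\rho)\KK+z_\pm$ for which the numbers $\lambda_\pm=p^{r-n}|M\cap\KK_\pm|$ satisfy
\[
\lambda_+\le(1+\rho)^nV\le e^sV,\qquad\lambda_-\ge(1-\rho)^nV\ge(1-s)V.
\]
Given $x\in\R^n$, choose $y_\pm\in M$ such that $x-z_+-y_+$ and $z_-+y_--x$ both lie in $\rho\KK$. By convexity,
\begin{equation}\label{eq:sandwich}
\KK_-+y_-\subset\KK+x\subset\KK_++y_+.
\end{equation}

Each of $\KK_\pm$ lies in a translate of $2\KK$, so by the packing assumption $\pi$ is injective on $M\cap\KK_\pm$. Thus the sets $A_\pm=\pi(M\cap\KK_\pm)$ satisfy $p^{r-n}|A_\pm|=\lambda_\pm$ and
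\[
N(L,\KK_\pm,y)=|A_\pm\cap(S-\pi(y))|\qquad\text{for all }y\in M.
\]
Apply Theorem \ref{thm:cosets} to $A_+$ with parameter $s$, and to $A_-$ with parameter $-s$. Together with \eqref{eq:sandwich}, this gives
\begin{align*}
\E_S\max_{x\in\R^n}N(L,\KK,x)&\le(1+s)e^sV+2p(n+1)/s,\\
\E_S\min_{x\in\R^n}N(L,\KK,x)&\ge(1-s)^2V-2p(n+1)/s.
\end{align*}
Since $N(L,\KK,\cdot)$ has mean $V$, the difference between its maximum and its minimum is at least $V\eta(\KK,L)$. Subtract the two estimates, and use $(1+s)e^s-(1-s)^2\le4s+s^2+s^3\le5s$.
\end{proof}

The two hypotheses on $L_0$ are supplied by the next lemma, whose proof is in \S\ref{sec:siegel}.

\begin{lem}\label{lem:siegel}
Let $n\ge2$, $D\in\Convn$ and $L_0\sim\mu_{n,q}$. Then
\begin{align*}
\Pr\big((L_0,D)\text{ is not a packing}\big)&\le4^n\vol(D)/q,\\
\Pr\big((L_0,D)\text{ is not a covering}\big)&\le2^{n+1}q/\vol(D).
\end{align*}
\end{lem}

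\begin{proof}[Proof of Theorem \ref{thm:main}, given Lemma \ref{lem:siegel}]
Let $V=\vol(\KK)$, and define $s>0$ by $V=n^2/s^4$. By hypothesis $s\le\eps\delta/64$. Use Bertrand's postulate to choose a prime $p$, and then choose a power $q=p^r$, such that
\[
\frac n{s^2}\le p\le\frac{2n}{s^2},\qquad\frac{8^nV}s\le q<p\,\frac{8^nV}s.
\]
Here $1\le r\le n$, because $1<8^nV/s\le p^{n/2}\cdot p^2\cdot p\le p^n$.

Let $L_0\sim\mu_{n,q}$. By Lemma \ref{lem:siegel}, $(L_0,2\KK)$ fails to be a packing with probability at most $8^nV/q\le s$. Since $sp/n\ge1/s$, the pair $(L_0,\frac{sp}n\KK)$ fails to be a covering with probability at most
\[
\frac{2^{n+1}qs^n}V\le4n\,16^ns^{n-3}\le n\,2^{26-2n}s\le s,
\]
where we used $s\le2^{-6}$ and $n\ge15$. For every remaining $L_0$, Proposition \ref{prop:smooth} gives
\[
\E_S\,\eta(\KK,L_0(S))\le5s+8\Big(1+\frac1n\Big)s\le14s.
\]
By \eqref{eq:invariance} and Markov's inequality,\footnote{If $\KK$ is not a Borel set, use its closure for the packing condition and the maximum, and its interior for the covering condition and the minimum. The event in question then lies in a Borel set obeying the same bound.} for $L\sim\mu_n$ we conclude that
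\[
\Pr\big(\eta(\KK,L)\ge\eps\big)\le2s+\frac{14s}\eps\le\frac{16s}\eps<\delta.\qedhere
\]
\end{proof}

\subsection{Packing and covering with high probability}\label{sec:siegel}
Siegel's formula \cite{Siegel} states that if $n\ge2$, $L_0\sim\mu_{n,q}$, and $f$ is continuous with compact support in $\R^n$, then $\E\sum_{y\in L_0\setminus\{0\}}f(y)=q^{-1}\int f$. We need one instance of it: for $B\in\Convn$,
\begin{equation}\label{eq:overlap}
\E\sum_{y\in L_0\setminus\{0\}}\vol\big(B\cap(B+y)\big)=\frac{\vol(B)^2}q.
\end{equation}
Both bounds of Lemma \ref{lem:siegel} appear in the proof of \cite[Proposition 3.6]{ORW23}. For the first we use the standard convolution argument in place of the Rogers--Shephard inequality.

\begin{proof}[Proof of Lemma \ref{lem:siegel}]
First take $B=2D$. If $(L_0,D)$ is not a packing, then $L_0$ contains a nonzero vector $y=a-b$ with $a,b\in D$, and $B\cap(B+y)\supset D+a$. The sum in \eqref{eq:overlap} is then at least $\vol(D)$, so Markov's inequality gives the first bound.

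Next take $B=\frac12D$ and $u=\vol(B)/q$. Let $x$ be uniform in $\R^n/L_0$, and put $Z=|(x+L_0)\cap B|$. For fixed $L_0$,
\[
\E_xZ=u,\qquad\E_xZ^2=\frac1q\sum_{y\in L_0}\vol\big(B\cap(B+y)\big).
\]
By \eqref{eq:overlap}, the variance of $Z$ over both $L_0$ and $x$ is $u$. Chebyshev's inequality gives $\Pr(Z=0)\le1/u$. So, except with probability at most $2/u=2^{n+1}q/\vol(D)$ over $L_0$, the image $U$ of $B$ occupies more than half of the torus $\R^n/L_0$. In that case $U$ meets $x-U$ for every $x$. Hence $U+U$, which is the image of $D$, is the whole torus.
\end{proof}

\end{document}
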